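\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\qp}{\Q_p}
\newcommand{\zp}{\Z_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\tv}{{\widetilde v}}
\newcommand{\uG}{\underline G}
\newcommand{\hS}{\widehat S}
\newcommand{\San}{\widehat S_{\mathrm{an}}}
\newcommand{\Can}{\cC^{\mathrm{an}}}
\newcommand{\Cs}{\cC^{\mathrm{soc}}}
\newcommand{\fs}{^{\mathrm{fs}}}
\newcommand{\hot}{\mathop{\widehat\otimes}\nolimits}
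\newcommand{\into}{\hookrightarrow}
\newcommand{\congto}{\xrightarrow{\,\sim\,}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{coroll}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{hyp}[equation]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Gluing and the finite slope part]{Gluing on the flag variety and the finite slope part for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be an automorphic Galois representation for a definite unitary group which is generic crystabelline above $p$. Breuil and Herzig deduced from the locally analytic socle conjecture that an explicit representation of finite length, the finite slope part, embeds in the eigenspace of $p$-adic automorphic forms attached to $r$. We give a short proof of their theorem that uses neither Jacquet modules nor adjunction formulas. The required maps are first built over one open subset of the flag variety, by means of the Hahn--Banach theorem and the Riesz theory of one compact operator. Their translates are then glued together.
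\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $F/F^+$ be a CM extension in which all places above $p$ split, and let $\uG$ be a totally definite unitary group in $n\ge2$ variables for $F/F^+$. The choice of a place $\tv|v$ of $F$ for each $v|p$ identifies $G:=\uG(F^+\otimes_\Q\qp)$ with $\prod_{v|p}\GL_n(F_\tv)$. Given a tame level $U^p$ and a large finite extension $E$ of $\qp$, this group acts on the Banach space
\[
\hS:=\cC^0\big(\uG(F^+)\backslash\uG(\A_{F^+}^\infty)/U^p,E\big).
\]
An absolutely irreducible automorphic representation $r:\Gal(\overline F/F)\to\GL_n(E)$ of level $U^p$ cuts out a Hecke eigenspace $\hS[\m_r]$. One would like to describe its locally analytic vectors $\San[\m_r]$ in terms of the restrictions $r_\tv$ of $r$ to the decomposition groups above $p$.

Suppose that every $r_\tv$ is crystabelline and generic (Hypothesis~\ref{hyp:generic}). Breuil attached to $r_\tv$ a finite set $\Cs(r_\tv)$ of irreducible subrepresentations of principal series, and his socle conjecture (Conjecture~\ref{conj:socle}) singles out their tensor products as subrepresentations of $\San[\m_r]$. Breuil and Herzig \cite{BH} enlarged each $C_\tv\in\Cs(r_\tv)$ to a representation $\Pi(r_\tv)\fs_{C_\tv}$ of finite length with socle $C_\tv$ (Definition~\ref{df:fs}). The direct sum of these is the \emph{finite slope part} $\Pi(r_\tv)\fs$. In this article we give a new proof of their main result \cite[Thm.~1.1, Cor.~5.16]{BH}. Below, $(\ve^{n-1})$ denotes the twist by $\ve^{n-1}\circ\det$, where $\ve$ is the cyclotomic character.

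\begin{thm}[see Corollary~\ref{cor:main}]\label{intro:main}
Assume Conjecture~\ref{conj:socle} for $r$. For every family $C=(C_\tv)_{v|p}$ with $C_\tv\in\Cs(r_\tv)$, the space
\[
\Hom_G\big(\hot_{v|p}C_\tv(\ve^{n-1}),\San[\m_r]\big)
\]
has finite dimension $n_C\ge1$, and there is a continuous $G$-equivariant injection
\[
\bigoplus_C\big(\hot_{v|p}\Pi(r_\tv)\fs_{C_\tv}(\ve^{n-1})\big)^{\oplus n_C}\into\San[\m_r].
\]
In particular $\San[\m_r]$ contains $\hot_{v|p}\Pi(r_\tv)\fs(\ve^{n-1})$.
\end{thm}

When the $r_\tv$ are crystalline, the conjecture is known under Taylor--Wiles hypotheses (\cite[Thm.~1.3]{BHS}), so the theorem is then unconditional. Its application to ordinary Banach representations, \cite[Thm.~1.2]{BH}, follows from it by local arguments which we do not revisit.

We derive Theorem~\ref{intro:main} by d\'evissage from the following statement. Let $B$ be the lower triangular Borel subgroup of $G$. Call a closed subrepresentation of a locally analytic principal series \emph{local} if it is stable under multiplication by the locally constant functions on the flag variety. The constituents of the finite slope part are local, because they are defined by differential equations.

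\begin{thm}[see Theorem~\ref{thm:extension}]\label{intro:extension}
Let $0\to W\to V\to C\to0$ be an exact sequence of locally analytic representations of $G$ of compact type. If $C$ is local and $\Hom_G(C,\hS[\m_r])=0$, then every continuous $G$-equivariant map $f:W\to\hS[\m_r]$ extends uniquely to such a map $V\to\hS[\m_r]$.
\end{thm}

The extensions of $f$ to continuous linear maps $V\to\hS$ are the global sections of a $G$-equivariant sheaf on $G/B$, and we look for an invariant one. Let $H$ be a small congruence subgroup of $G$. There are three steps: (i) the Hahn--Banach theorem provides an $H$-invariant section over $HB/B$; (ii) by Riesz theory it can be corrected so that it is killed by $\m_r$ and fixed by the Hecke operators at $p$; (iii) its germ at the base point is then fixed by $B$, so its translates agree on overlaps and glue.

The proof in \cite{BH} goes instead through the partial adjunction \cite[Prop.~4.8]{BH}. That result needs Emerton's Jacquet functor and its finiteness properties \cite{Em1}, an exactness theorem for this functor based on Lie algebra cohomology (\cite[Prop.~4.1]{BH}), the adjunction formula \cite[Thm.~4.3]{Br2}, which builds on \cite{Em2}, and the extension theorem \cite[Thm.~7.1.1]{Br3}. Later work uses the same tools: the exact functor on category $\cO$ of \cite{HHS} is constructed from the Jacquet functor, and the argument of \cite[Prop.~4.8]{BH} is taken up again in \cite{Ao}. Here all four inputs are replaced by the three elementary lemmas of \S\ref{sec:extension}. As in \cite{BH}, we rely on the theory of Orlik and Strauch, which already underlies the definition of $\Pi(r_\tv)\fs$. It plays no role in Theorem~\ref{intro:extension}.

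Several ideas in the proof come from earlier work. The closest is that of Kohlhaase and Schraen \cite{KS}, who resolve principal series by a Koszul complex of Hecke operators on a compact induction and apply Fredholm theory to compute the homology of cocompact lattices. Their method was developed by Tarrach \cite{Ta}, and their resolution was extended to Orlik--Strauch representations by Strauch and Wu \cite{SW}. For $W=0$, Lemma~\ref{lm:glue} is a variant of the degree zero part of these resolutions. The compactness argument in Lemma~\ref{lm:riesz} is the usual one for overconvergent forms (see e.g.\ \cite{Ch}), and equivariant sheaves on the flag variety are familiar from the work of Colmez \cite{Co}. The plan of lifting first and then localising at $\m_r$, and that of pulling the extension back to functions with small support, are taken from \cite[\S6.4]{Br3} and \cite[\S4]{BH}. What we add is the gluing argument for the sheaf of extensions of $f$, which works for arbitrary $V$ and needs no resolution.

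\subsection{Notation}\label{sec:notation}

All vector spaces are over $E$, which contains the images of all embeddings into $\overline E$ of the $p$-adic fields we consider. Locally analytic means locally $\qp$-analytic, and locally analytic representations are always on spaces of compact type. Subrepresentations are closed, irreducible means topologically irreducible, $\Hom$ denotes continuous linear maps, and $V':=\Hom(V,E)$. Class field theory sends uniformisers to geometric Frobenius elements.

In \S\S\ref{sec:prelim}--\ref{sec:extension}, $L=L_1\times\dots\times L_d$ is a product of finite extensions of $\qp$, with ring of integers $\cO_L$, and $G:=\GL_n(L)=\prod_iG_i$ with $G_i:=\GL_n(L_i)$. We write $B$, $T$ and $\overline N$ for the subgroups of lower triangular, diagonal and upper triangular unipotent matrices, and $B_i$, $T_i$ for the factors of $B$, $T$. The $\qp$-Lie algebras of $G$ and $B$, tensored with $E$, are $\g$ and $\fb$. The flag variety $X:=G/B$ is a profinite set with base point $x_0$.

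\section{Preliminaries}\label{sec:prelim}

We state the results that we quote and draw two consequences for product groups.\\

We use the following standard facts.
\begin{enumerate}
\item[(A)] Closed subspaces, Hausdorff quotients and finite direct sums of spaces of compact type are of compact type (\cite[Prop.~1.2]{ST1}). A continuous linear surjection between such spaces is open (\cite[Thm.~1.1.17]{Em3}). A continuous linear form on a subspace extends continuously to the whole space (\cite[Cor.~9.4]{Sc}).
\item[(B)] If $V_1$ and $V_2$ are of compact type, so is $V_1\hot V_2$, and its strong dual is the completed tensor product of the strong duals (\cite[Prop.~1.1.32]{Em3}). Hence the forms $\lambda_1\otimes\lambda_2$ with $\lambda_i\in V_i'$ separate its points. The functor $\hot$ is exact in each variable on Fr\'echet spaces (\cite[Cor.~4.14]{Sr}), hence by duality (\cite[\S1]{ST1}) on spaces of compact type. For compact manifolds one has $\Can(X_1,E)\hot\Can(X_2,E)\cong\Can(X_1\times X_2,E)$ (\cite[A.1, A.2]{ST3}).
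\item[(C)] Admissible locally analytic representations form an abelian category, stable under passage to subrepresentations and quotients (\cite[\S6]{ST2}).
\item[(D)] Let $u$ be a compact endomorphism of a Banach space: it maps bounded sets to relatively compact sets or, equivalently, it is a norm limit of operators of finite rank. Then the space is the direct sum of two closed $u$-stable subspaces, such that the first is finite-dimensional and $1-u$ is nilpotent on the first and bijective on the second (\cite[\S2, \S7]{Se}).
\end{enumerate}

For a locally analytic character $\eta$ of $T$, inflated to $B$, the principal series is
\[
I(\eta):=\{f\in\Can(G,E): f(bg)=\eta(b)f(g)\text{ for }b\in B,\ g\in G\},
\]
with $G$ acting by right translation. It is admissible, since restriction to $\GL_n(\cO_L)$ makes it a closed subspace of $\Can(\GL_n(\cO_L),E)$. For a compact open subset $\Omega\subseteq X$ define $(\one_\Omega f)(g)$ to be $f(g)$ if $g^{-1}x_0\in\Omega$, and $0$ otherwise. This is a continuous projector of $I(\eta)$, and $g\one_\Omega g^{-1}=\one_{g\Omega}$ for $g\in G$.

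\begin{df}\label{df:local}
A subrepresentation of $I(\eta)$ is \emph{local} if it is stable under all $\one_\Omega$.
\end{df}

We call $\eta$ \emph{generic} if $\eta=\mu\chi$, where $\mu$ is $\qp$-algebraic, $\chi$ is smooth, and the smooth induction $(\Ind_B^G\chi)^\infty$ is absolutely irreducible. In this case let $\fd_\mu\subseteq U(\g)$ be the annihilator of a highest weight vector in the simple $\g$-module of highest weight $-\mu$ with respect to $\fb$. Let $U(\g)$ act on $\Can(G,E)$ by differentiating the action $(\gamma f)(g)=f(\gamma^{-1}g)$ by \emph{left} translations, and put
\[
C(\eta):=\{f\in I(\eta):\fd_\mu f=0\}.
\]
This subrepresentation is local, as differential operators commute with multiplication by locally constant functions. It is the value of the Orlik--Strauch functor $\F_B^G(-,\chi)$ on the above simple module, while $I(\eta)$ is its value on the corresponding Verma module.

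\begin{thm}[Orlik--Strauch, Breuil]\label{thm:OS}
Let $\eta=\mu\chi$ be generic. Then $C(\eta)$ is irreducible, and remains so over any finite extension of $E$. The representation $I(\eta)$ has finite length, and each of its constituents is a $C(\mu'\chi)$ with $-\mu'$ in the orbit of $-\mu$ under the dot action of the Weyl group of $\g$ relative to $\fb$. If $d=1$, the socle of $I(\eta)$ is $C(\eta)$.
\end{thm}

The first two assertions are the irreducibility and exactness theorems of \cite{OS}. See \cite[\S2]{Br1} for restrictions of scalars and \cite[Rk.~5.1.2]{BHS} for products of these; arbitrary reductive groups are treated in the appendix of \cite{AH}. The last assertion is \cite[Cor.~2.5]{Br1}.

The next two lemmas are special cases of results in \cite[\S2]{BH}. In the generality we need they have very short proofs.

\begin{lm}\label{lm:product}
Let $\eta_i=\mu_i\chi_i$ be a generic character of $T_i$ for $1\le i\le d$, and let $\eta=\mu\chi$ be their product. Then $\eta$ is generic, $\hot_iI(\eta_i)\cong I(\eta)$ and $\hot_iC(\eta_i)\cong C(\eta)$.
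\end{lm}

\begin{proof}
An external tensor product of absolutely irreducible admissible smooth representations is absolutely irreducible, so $\eta$ is generic. A locally analytic section of $G_i\to B_i\backslash G_i$ identifies $I(\eta_i)$ with $\Can(B_i\backslash G_i,E)$. By (B), the equivariant map sending $\otimes_if_i$ to $(g_i)_i\mapsto\prod_if_i(g_i)$ is therefore an isomorphism $\hot_iI(\eta_i)\congto I(\eta)$, and it identifies $\hot_iC(\eta_i)$ with a non-zero subrepresentation of $I(\eta)$. A simple highest weight module for $\g$ is the tensor product of such modules for its factors, so the left ideal $\fd_\mu$ is generated by the $\fd_{\mu_i}$. Thus the pure tensors of $\hot_iC(\eta_i)$ lie in $C(\eta)$. We conclude because $C(\eta)$ is closed and irreducible.
\end{proof}

\begin{lm}\label{lm:freeze}
Let $D_i$ and $V_i$ be locally analytic representations of $G_i$ for $1\le i\le d$. If $\Hom_G(\hot_iD_i,\hot_iV_i)\ne0$, then $\Hom_{G_i}(D_i,V_i)\ne0$ for every $i$.
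\end{lm}

\begin{proof}
Let $j$ be a non-zero map. By (B) there are $a_i\in D_i$ and $\lambda_i\in V_i'$ with $(\otimes_i\lambda_i)(j(\otimes_ia_i))\ne0$. Then
\[
a\longmapsto(1\otimes\lambda_2\otimes\dots\otimes\lambda_d)\big(j(a\otimes a_2\otimes\dots\otimes a_d)\big)
\]
is a non-zero element of $\Hom_{G_1}(D_1,V_1)$. The other indices are treated likewise.
\end{proof}

\section{An extension theorem}\label{sec:extension}

We show that equivariant maps into a Hecke eigenspace extend across any local representation that has no non-zero map to it (Theorem~\ref{thm:extension}).\\

Let $Y$ be a compact Hausdorff space with a continuous right action of $G$. We assume that for all large $m$ the group $1+p^mM_n(\cO_L)$ acts freely on $Y$ with finitely many orbits. Let $\Pi:=\cC^0(Y,E)$, with the action $(g\varphi)(y)=\varphi(yg)$. Let $\T$ be a commutative $E$-algebra acting on $\Pi$ by continuous $G$-equivariant endomorphisms, and let $\m\subseteq\T$ be an ideal with $\T/\m=E$. Throughout this section we fix a locally analytic character $\eta$ of $T$, a local subrepresentation $C\subseteq I(\eta)$, and an exact sequence of locally analytic representations
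\[
0\to W\to V\to C\to0.
\]

Choose $m\ge1$ so large that $Y$ is a disjoint union of free orbits $y_1H,\dots,y_sH$ of $H:=1+p^mM_n(\cO_L)$, and that $a\mapsto\eta(1+p^m\diag(a))$ is given by a restricted power series in $\zp$-linear coordinates on $\cO_L^n$. Put $N_0:=H\cap\overline N$ and $B_0:=H\cap B$, so that $H=N_0B_0=B_0N_0$, and put
\[
\Omega_0:=Hx_0,\qquad C_0:=\one_{\Omega_0}C,\qquad z:=\diag(p^{n-1},\dots,p,1).
\]
The element $z$ lies in the monoid $T^+:=\{\diag(t_i)\in T:t_i/t_j\in\cO_L\text{ for }i<j\}$. For $t\in T^+$ we have $tN_0t^{-1}\subseteq N_0$ and $t^{-1}B_0t\subseteq B_0$. Since $N_0$ acts simply transitively on $\Omega_0$, it follows that
\begin{equation}\label{eq:cosets}
HtH=\coprod_{\nu\in N_0/tN_0t^{-1}}\nu tH,\qquad
\Omega_0=\coprod_{\nu\in N_0/tN_0t^{-1}}\nu t\,\Omega_0.
\end{equation}

For a compact open $\Omega\subseteq X$ let $V_\Omega\subseteq V$ be the preimage of $\one_\Omega C$. It is a closed subspace, with $V_\varnothing=W$, $V_X=V$ and $gV_\Omega=V_{g\Omega}$.

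\begin{df}\label{df:section}
A \emph{section over $\Omega$} is a continuous linear map $\phi:V_\Omega\to\Pi$ whose restriction $\res\phi$ to $W$ belongs to $\Hom_G(W,\Pi[\m])$. For $\Omega'\subseteq\Omega$ we write $\phi|_{\Omega'}$ for its restriction to $V_{\Omega'}$. For $g\in G$ we put $g*\phi:=g\circ\phi\circ g^{-1}$. This is a section over $g\Omega$, and $\res(g*\phi)=\res\phi$.
\end{df}

Let $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_k$ be a partition into compact open subsets. The sum map $\bigoplus_iV_{\Omega_i}\to V_\Omega$ is surjective, hence open by (A), and its kernel consists of the elements of $W^k$ with sum zero. Consequently \emph{sections over the $\Omega_i$ with the same restriction to $W$ glue to a unique section over $\Omega$}. In particular, by compactness, two sections over $\Omega$ are equal if they agree on $W$ and have the same germ at every point of $\Omega$.

Let $\cM$ be the vector space of $H$-invariant sections over $\Omega_0$. For $t\in T^+$ and $\phi\in\cM$, the sections $g*\phi$ with $g\in HtH/H$ glue by \eqref{eq:cosets} to a section $U_t\phi$ over $\Omega_0$. As $H$ permutes them transitively, $U_t\phi$ lies in $\cM$ and is the only element of $\cM$ satisfying
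\begin{equation}\label{eq:U}
(U_t\phi)|_{t\Omega_0}=t*\phi.
\end{equation}
This characterisation shows that $U_t$ is linear, that it commutes with $\T$, and that $U_tU_{t'}=U_{tt'}$. So $\cM$ is a module over the commutative monoid algebra $R:=\T[T^+]$. Let $\n\subseteq R$ be the ideal generated by $\m$ and the $U_t-1$, so that $R/\n=E$. The map
\[
\res:\cM\to\Hom_G(W,\Pi[\m])
\]
vanishes on $\n\cM$, and its kernel is the $R$-submodule $\cK:=\Hom_H(C_0,\Pi)$.

\begin{lm}\label{lm:glue}
The map $\Phi\mapsto\Phi|_{\Omega_0}$ is a bijection $\Hom_G(V,\Pi[\m])\congto\cM[\n]$. It identifies $\Hom_G(C,\Pi[\m])$ with $\cK[\n]$.
\end{lm}

\begin{proof}
If $\Phi\in\Hom_G(V,\Pi[\m])$ and $\phi=\Phi|_{\Omega_0}$, then
\begin{equation}\label{eq:translates}
\Phi|_{g\Omega_0}=g*\phi\quad\text{for all }g\in G.
\end{equation}
Hence $\phi\in\cM[\n]$ by \eqref{eq:U}, and $\phi$ determines $\Phi$ because the $g\Omega_0$ cover $X$.

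Conversely, let $\phi\in\cM[\n]$. The group $B$ acts on the germs of sections at $x_0$. The germ of $\phi$ is fixed by $B_0$, and by \eqref{eq:U} it is fixed by $T^+$. Now $T^+$ generates the group $T$, and every unipotent element of $B$ is conjugated into $B_0$ by a power of $z$. So the germ of $\phi$ is fixed by $B$.

Let $g,g'\in G$ and $x\in g\Omega_0\cap g'\Omega_0$. Multiplying $g$ and $g'$ on the right by elements of $H$ does not change $g*\phi$ and $g'*\phi$, so we may suppose that $x=gx_0=g'x_0$. Then $g^{-1}g'\in B$, and therefore $g*\phi$ and $g'*\phi$ have the same germ at $x$. Thus they agree over $g\Omega_0\cap g'\Omega_0$.

Choose a finite partition of $X$ into compact open sets $\Omega_i\subseteq g_i\Omega_0$ ($1\le i\le k$), and glue the $(g_i*\phi)|_{\Omega_i}$ to a section $\Phi$ over $X$. Like $\phi$, it takes values in $\Pi[\m]$. By the previous paragraph it satisfies \eqref{eq:translates}. For $\gamma\in G$ the section $\gamma*\Phi$ then satisfies \eqref{eq:translates} as well, so $\gamma*\Phi=\Phi$. This proves the first assertion. The second follows, since $\Phi$ and $\phi$ agree on $W$.
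\end{proof}

We now use the assumption on $Y$. For any locally analytic representation $Z$ of $H$, evaluation at $y_1,\dots,y_s$ gives a natural bijection
\begin{equation}\label{eq:frobenius}
\Hom_H(Z,\Pi)\congto(Z')^s.
\end{equation}
Indeed, the inverse sends $(\lambda_i)_i$ to the map $\phi$ given by $\phi(v)(y_ih)=\lambda_i(hv)$, which is continuous because the compact group $H$ acts equicontinuously on $Z$.

\begin{lm}\label{lm:lift}
The map $\res:\cM\to\Hom_G(W,\Pi[\m])$ is surjective.
\end{lm}

\begin{proof}
By \eqref{eq:frobenius} and the Hahn--Banach theorem, every element of $\Hom_H(W,\Pi)$ extends to an element of $\Hom_H(V_{\Omega_0},\Pi)$.
\end{proof}

\begin{lm}\label{lm:riesz}
The subspace $\cK_0\subseteq\cK$ of elements killed by some power of $1-U_z$ is finite-dimensional. It has a complement $\cK_1$ which $1-U_z$ maps bijectively onto itself.
\end{lm}

\begin{proof}
\emph{Step 1:} We write $U_z$ as a transpose. Let $I_0:=\one_{\Omega_0}I(\eta)$, and let $\psi$ be the endomorphism $\one_{\Omega_0}z^{-1}$ of $I_0$. Both $\psi$ and $H$ preserve the closed subspace $C_0$ of $I_0$. Let $\nu$ run through representatives of $N_0/zN_0z^{-1}$ and write $y_i\nu z=y_{j(i,\nu)}h_{i,\nu}$ with $h_{i,\nu}\in H$. For $\phi\in\cK$ and $f\in C_0$, the decomposition $f=\sum_\nu\one_{\nu z\Omega_0}f$ gives
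\[
(U_z\phi)(f)(y_i)=\sum_\nu\phi(\psi\nu^{-1}f)(y_i\nu z)
=\sum_\nu\phi(h_{i,\nu}\psi\nu^{-1}f)(y_{j(i,\nu)}).
\]
Let $u$ be the endomorphism of $I_0^s$ whose $(j,i)$ entry is the sum of the $h_{i,\nu}\psi\nu^{-1}$ over those $\nu$ with $j(i,\nu)=j$. It preserves $Z:=C_0^s$. Under the identification $\cK=Z'$ of \eqref{eq:frobenius}, $U_z$ is the transpose of $u|_Z$.

\emph{Step 2:} We show that $u$ improves analyticity. Choose a $\zp$-linear identification of the strictly upper triangular matrices over $\cO_L$ with $\zp^e$. The space $I_0$ consists of the functions supported in $BN_0$, so the substitution $x\mapsto1+p^mx\in N_0$ identifies it with $\Can(\zp^e,E)$. The Tate algebra $A:=E\langle x\rangle$ in $e$ variables injects continuously into this space. Say that an operator on $I_0$ has \emph{depth} $k\ge0$ if it has the form
\[
f\longmapsto c\cdot(f\circ\alpha),\qquad c\in A,\quad\alpha\in\zp\langle x\rangle^e,\quad\alpha\equiv\alpha(0)\bmod p^k.
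\]
A composite of operators of depths $k$ and $k'$ has depth $k+k'$.

Every $h\in H$ acts with depth $0$. Indeed, Gaussian elimination over the $p$-adically complete ring $\cO_L\otimes_{\zp}\zp\langle x\rangle$ gives
\[
(1+p^mx)h=b(x)\,(1+p^m\alpha(x)),
\]
where $\alpha\in\zp\langle x\rangle^e$ and $b(x)\equiv1\bmod p^m$ is lower triangular, and $\eta(b(x))\in A$ by the choice of $m$. The operator $\psi$ has depth $1$, since $(\psi f)(x)=\eta(z)^{-1}f(zxz^{-1})$ and conjugation by $z$ multiplies the $(i,j)$ entry of $x$ by $p^{j-i}$. Hence the entries of $u^k$ are finite sums of operators of depth $k$.

An operator of depth $1$ preserves $A$ and is compact on it, because it sends the orthonormal basis of monomials $(x-\alpha(0))^{\mathbf i}$ to elements of norm at most $\|c\|\,|p|^{|\mathbf i|}$. Moreover, for any $f\in I_0$ there is a $k$ such that $f(a+p^kx)\in A$ for all $a\in\zp^e$, and then every operator of depth $k$ sends $f$ into $A$. Thus $u$ is compact on $A^s$ and locally nilpotent on $I_0^s/A^s$.

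\emph{Step 3:} We apply Riesz theory. The space $Z_1:=Z\cap A^s$ is closed and $u$-stable in the Banach space $A^s$, so $u$ is compact on it. By (D) there is a finite-dimensional $u$-stable subspace $Z_2\subseteq Z_1$, killed by some power $(1-u)^k$, such that $1-u$ is bijective on $Z_1/Z_2$. It is also bijective on $Z/Z_1$, where $u$ is locally nilpotent by Step~2. So $1-u$ is a continuous bijection of the compact type space $Z/Z_2$, hence a topological automorphism by (A).

Dually, $1-U_z$ is bijective on $\cK_1:=(Z/Z_2)'$. This subspace of $\cK=Z'$ has finite codimension and contains $(1-U_z)^k\cK$. It follows that $\cK=\ker(1-U_z)^k\oplus\cK_1$ and that the first summand is $\cK_0$.
\end{proof}

\begin{thm}\label{thm:extension}
The space $\Hom_G(C,\Pi[\m])$ is finite-dimensional. If it is zero, then restriction is a bijection
\[
\Hom_G(V,\Pi[\m])\congto\Hom_G(W,\Pi[\m]).
\]
\end{thm}

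\begin{proof}
By Lemma~\ref{lm:glue} we have $\Hom_G(C,\Pi[\m])\cong\cK[\n]\subseteq\cK_0$, so the first assertion follows from Lemma~\ref{lm:riesz}. Suppose that $\cK[\n]=0$. Then $\res$ is injective on $\cM[\n]$, and by Lemma~\ref{lm:glue} it remains to show that any non-zero $f\in\Hom_G(W,\Pi[\m])$ lies in $\res(\cM[\n])$.

Lemma~\ref{lm:lift} gives $\phi\in\cM$ with $\res\phi=f$. We have $\n\phi\subseteq\cK$. After subtracting an element of $\cK_1$ from $\phi$, we may assume that $(1-U_z)\phi\in\cK_0$. Then a power of $1-U_z$ kills $\phi$, hence all of $R\phi$, and so $\n\phi\subseteq\cK_0$. Therefore $R\phi=E\phi+\n\phi$ is finite-dimensional, and $\res$ maps it onto $Ef\cong R/\n$. A module of finite length over a commutative ring is the direct sum of its localisations at maximal ideals, so $R\phi$ contains an element $\phi'\ne0$ killed by $\n$. As $\res$ is injective on $\cM[\n]$, the map $\res\phi'$ is a non-zero multiple of $f$.
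\end{proof}

\begin{rk}
To extend a map across $C(\eta)$, \cite[Prop.~4.8]{BH} requires that no constituent of $I(\eta)$ embed in $\Pi[\m]$. Theorem~\ref{thm:extension} requires this only of $C(\eta)$, which is why the Bruhat order does not enter the proofs below. On the other hand, {\it loc.\ cit.}\ is stated for any admissible Banach representation $\Pi$ satisfying a vanishing condition on Lie algebra cohomology, whereas we only treat $\Pi=\cC^0(Y,E)$.
\end{rk}

\section{The finite slope part}\label{sec:fs}

We deduce Theorem~\ref{intro:main} from Theorem~\ref{thm:extension}.

\subsection{Local setup}\label{sec:local}

We recall the construction of \cite[\S5.1]{BH}.\\

In this subsection $L$ is a finite extension of $\qp$, and $\rho:\Gal(\overline L/L)\to\GL_n(E)$ is a continuous representation subject to the following condition.

\begin{hyp}\label{hyp:generic}
The representation $\rho$ is potentially crystalline, and its Weil--Deligne representation is a sum of smooth characters $\chi_1,\dots,\chi_n$ of $L^\times$ with $\chi_i\chi_j^{-1}\notin\{1,|\cdot|_L^{\pm1}\}$ for $i\ne j$. For each embedding $\sigma:L\into E$, the $\sigma$-component of its (covariant) Hodge filtration has $n$ distinct jumps $h_{1,\sigma}<\dots<h_{n,\sigma}$.
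\end{hyp}

A \emph{refinement} $\F$ is an ordering $\chi_{\F,1},\dots,\chi_{\F,n}$ of the $\chi_i$. For a refinement $\F$ and $w=(w_\sigma)_\sigma\in\prod_\sigma S_n$, consider the character
\[
\eta(w,\F):\diag(t_1,\dots,t_n)\longmapsto
\prod_{i=1}^n\Big(\chi_{\F,i}(t_i)\,\ve(t_i)^{i-n}\prod_\sigma\sigma(t_i)^{-h_{w_\sigma^{-1}(i),\sigma}}\Big).
\]
The smooth induction of its smooth part is a twist of the normalised induction of $\otimes_i\chi_{\F,i}$, which is absolutely irreducible by \cite[Thm.~4.2]{BZ}. So $\eta(w,\F)$ is generic. We put $C(w,\F):=C(\eta(w,\F))$. As $w$ varies, the negatives of the weights of the $\eta(w,\F)$ form one orbit under the dot action. By Theorem~\ref{thm:OS}, $I(\eta(w,\F))$ therefore has socle $C(w,\F)$, and all its constituents are of the form $C(w',\F)$.

Let $w_0\in\prod_\sigma S_n$ be the longest element, and let $w(\F)w_0$ be the relative position of the flag defined by $\F$ and the Hodge flag, as in \cite[\S5.1]{BH}. Then $\Cs(\rho)$ is the set of isomorphism classes of the $C(w,\F)$ with $w\le w(\F)$ in the Bruhat order. We will only use that it is a set of classes of representations $C(w,\F)$.

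\begin{df}[{\cite[Def.~5.7]{BH}}]\label{df:fs}
Let $C\in\Cs(\rho)$. For each pair $(w,\F)$ with $w\le w(\F)$ and $C(w,\F)\cong C$, take the largest subrepresentation of $I(\eta(w,\F))$ whose quotient by $C(w,\F)$ has no constituent in $\Cs(\rho)$. Form the amalgamated sum over $C$ of these representations. It contains $C$ with multiplicity one, and $\Pi(\rho)\fs_C$ is its unique quotient with socle $C$. Finally $\Pi(\rho)\fs:=\bigoplus_{C\in\Cs(\rho)}\Pi(\rho)\fs_C$.
\end{df}

We need three properties, all of which hold by construction:
\begin{enumerate}
\item[(a)] $\Pi(\rho)\fs_C$ is a subquotient of a finite direct sum of representations $I(\eta(w,\F))$;
\item[(b)] its socle is $C$;
\item[(c)] every constituent of $\Pi(\rho)\fs_C/C$ is a $C(w,\F)$ that is not in $\Cs(\rho)$.
\end{enumerate}

\subsection{Global applications}\label{sec:global}

We extend maps from the socle to the finite slope part (Theorem~\ref{thm:main}) and assemble them (Corollary~\ref{cor:main}).\\

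We return to the setting of the introduction, which is that of \cite[\S5.2]{BH}. Thus $L:=\prod_{v|p}F_\tv$ and $G=\GL_n(L)$, the subgroup $U^p=\prod_{v\nmid p}U_v$ of $\uG(\A_{F^+}^{\infty,p})$ is compact open, and $\hS=\cC^0(Y,E)$ with
\[
Y:=\uG(F^+)\backslash\uG(\A_{F^+}^\infty)/U^p.
\]
Let $\T$ be the polynomial $E$-algebra on the usual Hecke operators at the places $v\nmid p$ that split in $F$ and where $U_v$ is maximal compact. It acts on $\hS$ by continuous $G$-equivariant endomorphisms. The characteristic polynomials of Frobenius elements on $r$ define the ideal $\m_r\subseteq\T$, with $\T/\m_r=E$. We assume that every $r_\tv$ satisfies Hypothesis~\ref{hyp:generic}.

The space $Y$ satisfies the assumption of \S\ref{sec:extension}, with no condition on $U^p$. Indeed, as $\uG$ is definite, $\uG(F^+)$ is discrete and cocompact in $\uG(\A_{F^+}^\infty)$. So $Y$ is compact Hausdorff, and a compact open subgroup of $G$ acts on it with finitely many orbits and finite stabilisers. For $m\ge2$ the group $1+p^mM_n(\cO_L)$ is torsion-free, so it acts freely. Recall also that
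\[
\Hom_G(V,\San[\m_r])=\Hom_G(V,\hS[\m_r])
\]
for any locally analytic representation $V$, by functoriality of locally analytic vectors (\cite[\S3.5, Thm.~3.6.12]{Em3}).

We call a representation of $G$ \emph{basic} if it has the form $D=\hot_{v|p}D_\tv(\ve^{n-1})$, where each $D_\tv$ is one of the representations $C(w,\F)$ attached to $r_\tv$. Each $D_\tv(\ve^{n-1})$ is the socle of a principal series with generic character. By Lemma~\ref{lm:product}, $D$ is then isomorphic to $C(\eta)$ for a generic $\eta$. In particular it is local, and it is irreducible over every finite extension of $E$. By Lemma~\ref{lm:freeze} it determines the $D_\tv$ up to isomorphism. Let $\Cs(r)$ be the set of classes of basic representations with $D_\tv\in\Cs(r_\tv)$ for all $v|p$. Breuil's conjecture (\cite[Conj.~6.1]{Br2}, \cite[Conj.~5.10]{BH}) now takes the following form.

\begin{conj}\label{conj:socle}
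A basic representation $D$ satisfies $\Hom_G(D,\San[\m_r])\ne0$ if and only if $D\in\Cs(r)$.
\end{conj}

For $C=\hot_{v|p}C_\tv(\ve^{n-1})\in\Cs(r)$ we put $\Pi\fs_C:=\hot_{v|p}\Pi(r_\tv)\fs_{C_\tv}(\ve^{n-1})$.

\begin{lm}\label{lm:structure}
The representation $\Pi\fs_C$ is admissible of finite length, with socle $C$. The constituents of $\Pi\fs_C/C$ are basic and do not belong to $\Cs(r)$.
\end{lm}

\begin{proof}
By (a), Lemma~\ref{lm:product} and the exactness of $\hot$, $\Pi\fs_C$ is a subquotient of a finite direct sum of principal series of $G$, so it is admissible. By exactness again, composition series of its factors give a finite filtration of $\Pi\fs_C$ with basic graded pieces. The first is $C$, and by (c) the others are not in $\Cs(r)$. An irreducible subrepresentation of $\Pi\fs_C$ is therefore basic, and it is isomorphic to $C$ by Lemma~\ref{lm:freeze} and (b). So it maps to zero in $\Pi\fs_C/C$, and hence equals $C$.
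\end{proof}

We now recover \cite[Thm.~5.12]{BH} and \cite[Cor.~5.16]{BH}.

\begin{thm}\label{thm:main}
Assume Conjecture~\ref{conj:socle} and let $C\in\Cs(r)$. Then restriction
\[
\Hom_G(\Pi\fs_C,\San[\m_r])\longrightarrow\Hom_G(C,\San[\m_r])
\]
is an isomorphism between spaces of finite dimension $n_C\ge1$. Every non-zero element of the source is injective.
\end{thm}

\begin{proof}
Choose a composition series $0\subset C=V_1\subset\dots\subset V_k=\Pi\fs_C$. By Lemma~\ref{lm:structure} and the conjecture, each $V_{i+1}/V_i$ with $i\ge1$ is local and has no non-zero map to $\hS[\m_r]$. Applying Theorem~\ref{thm:extension} to the sequences $0\to V_i\to V_{i+1}\to V_{i+1}/V_i\to0$, we see that restriction is bijective. The target is finite-dimensional by the same theorem and non-zero by the conjecture. A non-zero element of the source is non-zero on the irreducible socle $C$, hence injective.
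\end{proof}

\begin{coroll}\label{cor:main}
Assume Conjecture~\ref{conj:socle}. There is a continuous $G$-equivariant injection
\[
\bigoplus_{C\in\Cs(r)}(\Pi\fs_C)^{\oplus n_C}\into\San[\m_r].
\]
In particular $\hot_{v|p}\Pi(r_\tv)\fs(\ve^{n-1})=\bigoplus_{C\in\Cs(r)}\Pi\fs_C$ embeds in $\San[\m_r]$.
\end{coroll}

\begin{proof}
We first note that $\End_G(C)=E$ for $C\in\Cs(r)$. Composition with an embedding $C\into\San[\m_r]$ shows that this division algebra has dimension at most $n_C$. For any finite extension $E'/E$, the algebra $\End_G(C)\otimes_EE'$ acts faithfully on the irreducible representation $C\otimes_EE'$, so it has no zero divisors. Taking $E'\cong E[a]$ for $a\in\End_G(C)$ forces $a\in E$.

For each $C$ choose a basis $f_{C,1},\dots,f_{C,n_C}$ of $\Hom_G(\Pi\fs_C,\San[\m_r])$. Together these define a map from the direct sum. If its kernel were non-zero, it would contain an irreducible subrepresentation of the socle $\bigoplus_CC^{\oplus n_C}$. Since the $C$ are pairwise non-isomorphic and $\End_G(C)=E$, this subrepresentation would be the image of
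\[
C\to C^{\oplus n_C},\qquad c\mapsto(a_1c,\dots,a_{n_C}c),
\]
for some $C$ and some $a_i\in E$, not all zero. Then $\sum_ia_if_{C,i}$ would be non-zero and vanish on $C$, contrary to Theorem~\ref{thm:main}. The last assertion holds because $n_C\ge1$ for all $C$.
\end{proof}

\end{document}
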